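\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
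\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\codim}{codim}

\title{A state sum formula for cluster characters of acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a formula which does the work of the skein relations for every acyclic quiver, whether or not there is a surface. It expands the cluster character of an arbitrary object of the cluster category in the generic basis. For a module $M$, the terms come from maps $M\to\tau M$ of square zero, and the coefficients are signed local Euler obstructions of explicit discriminant varieties. We deduce a formula for all structure constants of the generic basis, and a two-term skein relation for modules with one self-extension, which contains the identity governing the growth of infinite frieze patterns of affine type. We also prove the conjecture of Geiss, Leclerc and Schr\"oer on semicanonical bases and characteristic cycles for all the perverse sheaves arising from quiver Grassmannians.
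\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cluster algebras from surfaces come with a calculus of curves. Every curve defines an element of the algebra, and a \emph{skein relation} replaces a crossing by its two smoothings~\cite{MW13,CS15}. Smoothing all crossings expands any collection of curves in the bangle basis~\cite{MSW13}.

The growth of infinite frieze patterns is an instance of this calculus. Baur, Felikson, Prasad, Tumarkin and Y\i ld\i r\i m~\cite{BFPTY26} explain that in affine types $A$ and $D$ the growth coefficient is the value of the closed curve obtained by smoothing one self-crossing. In affine type $E$ there is no surface. One of their substitutes is the identity
\begin{equation}\label{eq:intro-growth}
X_{R_1[n]}=X_{M_\lambda}+X_{R_2[n-2]}
\end{equation}
between cluster characters of modules in a tube of rank $n$ and in a homogeneous tube. This \emph{difference property} goes back to~\cite{Dup08,DXX13}; see~\cite{PS26,RS26} for an approach by theta functions. It has the shape of a skein relation, and one would like to know the general rule of which it is a case.

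For an acyclic quiver $Q$, curves are replaced by objects of the cluster category $\mathcal C(Q)$~\cite{BMRRT06}, crossings by extensions, and bangles by the \emph{generic variables} $X_\gamma$, $\gamma\in\Z^{Q_0}$, of Dupont~\cite{Dup11}. These form a basis of the cluster algebra by a theorem of Geiss, Leclerc and Schr\"oer~\cite{GLS12}. Crossings between two objects are treated by the multiplication formulas of Caldero and Keller and their successors~\cite{CK06,CK08,Xu10,Pal12,KPQ23}. These formulas start from a direct sum, so they do not resolve the self-extensions of an indecomposable module, and their terms are usually not generic. By~\cite{GLS11,GLS12}, the coefficients of a cluster character in the generic basis are values of Lusztig's semicanonical functions, which are constructed by a recursion. We are not aware of an earlier closed formula for them.

In this paper, we give such a formula for every acyclic quiver and every object of $\mathcal C(Q)$. For a module $M$ of dimension vector $\bd$ it reads
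\begin{equation}\label{eq:intro-main}
X_M=\sum_{\bi}(-1)^{\langle\bi,\bd-\bi\rangle+\codim Z_\bi}\,\Eu_{Z_\bi}(M)\;y^{\bi}X_{\gamma(\bi)},
\end{equation}
see Theorem~\ref{thm:main}. The index $\bi$ runs over the Lagrangian families of pairs $(M',\varphi)$, where $\varphi\colon M'\to\tau M'$ satisfies $\tau\varphi\circ\varphi=0$. The variety $Z_\bi\subseteq\rep(Q,\bd)$ is the closure of the set of modules $M'$ occurring in the family, and $\Eu$ is MacPherson's local Euler obstruction. The generic variable $X_{\gamma(\bi)}$ is the cluster character of the homology of a general $\varphi$ in the family, up to an explicit monomial. Thus a square-zero map plays the role of a set of crossings, and taking its homology smooths them. We classify the families in Section~\ref{sec:rep} and prove the formula in Section~\ref{sec:van}.

There are three main consequences. First, all structure constants of the generic basis are given by Euler obstructions (Corollary~\ref{cor:product}). Secondly, every module with $\dim\Ext^1(M,M)=1$ is either generic as far as $X_M$ is concerned, or satisfies a two-term skein relation (Theorem~\ref{thm:skein}). This contains both~\eqref{eq:intro-growth} and the Caldero--Keller relation for two rigid modules. Thirdly, Geiss, Leclerc and Schr\"oer conjectured for Dynkin quivers that the expansion of the canonical basis in the semicanonical basis is governed by singular supports~\cite[\S1.5]{GLS05}, in analogy with a conjecture of Lusztig~\cite{Lus97}. Deng and Xu proved this in type $A_2$~\cite{DX20}. We prove it, with multiplicities and for all acyclic quivers, for the sheaves arising from quiver Grassmannians (Theorem~\ref{thm:semi}). We make no claim about the other elements of the canonical basis, or about cluster algebras without an acyclic seed.

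Several ingredients have earlier sources. Nakajima~\cite{Nak11} and Kimura and Qin~\cite{KQ14} used these sheaves to construct dual canonical bases of acyclic cluster algebras, and the complex~\eqref{eq:complex} below is the usual one for graded quiver varieties. For affine quivers, the submodules $N$ with $\Ext^1(N,M/N)\ne0$ were studied in~\cite{Dup10,CE11}. Computing a characteristic cycle by the vanishing cycles of a test function is a standard method, also used in~\cite{DX20}. Further work on characteristic cycles and canonical bases includes~\cite{Hen22,FL25,VV26}. The new point here is that, on the universal quiver Grassmannian, a general test function is Morse--Bott, and its critical locus is the quiver Grassmannian of a smaller \emph{general} module.

\section{Cluster characters and generic variables}\label{sec:setup}

In this section, we fix notation and regard cluster characters as constructible functions on a vector space.

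We work over $\C$. Let $Q$ be a finite acyclic quiver with arrows $a\colon s(a)\to t(a)$, and let $\epsilon_v$ be the dimension vector of the simple module $S_v$. We put
\[
\bd\cdot\be=\sum_v d_ve_v,\qquad \langle\bd,\be\rangle=\bd\cdot\be-\sum_a d_{s(a)}e_{t(a)}.
\]
For modules $A,B$ there is the standard exact sequence
\begin{equation}\label{eq:ringel}
\begin{aligned}
0\to\Hom(A,B)&\to\bigoplus_v\Hom_\C(A_v,B_v)\\
&\to\bigoplus_a\Hom_\C(A_{s(a)},B_{t(a)})\to\Ext^1(A,B)\to0,
\end{aligned}
\end{equation}
whose middle map sends $(\eta_v)$ to $(\eta_{t(a)}A_a-B_a\eta_{s(a)})$.

Every object of $\mathcal C(Q)$ has the form $M\oplus\Sigma P$, with $M$ a module and $P=\bigoplus_vP_v^{w_v}$ projective. Put $\bd=\udim M$ and
\[
g_v(\be)=w_v-\langle\be,\epsilon_v\rangle-\langle\epsilon_v,\bd-\be\rangle .
\]
The \emph{cluster character} of this object is
\begin{equation}\label{eq:CC}
X_{M\oplus\Sigma P}=\sum_\be\chi\big(\Gr_\be(M)\big)\,y^\be x^{g(\be)}=x^\bw X_M .
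\end{equation}
It turns direct sums into products, and for $y_v=1$ it is the Caldero--Chapoton map~\cite{CC06,CK06}.

To treat all objects at once, we let the summand $\Sigma P$ deform as well. Fix $Q_0$-graded vector spaces $V,W$ of dimensions $\bd,\bw$, and set
\[
E=E_{\bd,\bw}=\bigoplus_a\Hom_\C(V_{s(a)},V_{t(a)})\oplus\bigoplus_v\Hom_\C(W_v,V_v).
\]
Thus $E_{\bd,0}=\rep(Q,\bd)$. For a point $z=(M,f)\in E$, let $\Gr_\be(z)$ be the variety of submodules of $M$ of dimension $\be$ containing the image of $f$. Define $X_z$ by the sum in~\eqref{eq:CC}, with $\Gr_\be(z)$ in place of $\Gr_\be(M)$. Then $X_{(M,0)}=X_{M\oplus\Sigma P}$.

By the trace pairing, a covector $\zeta=(\xi,\psi)\in E^*$ consists of maps $\xi_a\colon V_{t(a)}\to V_{s(a)}$ and $\psi_v\colon V_v\to W_v$. The group $\GL(V)=\prod_v\GL(V_v)$ acts on $E$. The covector $\zeta$ vanishes on the tangent space to the orbit of $z$ if and only if all the maps
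\[
\mu_v(z,\zeta)=f_v\psi_v+\sum_{t(a)=v}M_a\xi_a-\sum_{s(a)=v}\xi_aM_a\in\End_\C(V_v)
\]
are zero. We write this as $\mu(z,\zeta)=0$.

For a graded subspace $N\subseteq V$ of dimension $\be$, let $E_N$ be the linear space of all $z$ with $N\in\Gr_\be(z)$. Its annihilator is
\begin{equation}\label{eq:perp}
E_N^\perp=\{(\xi,\psi)\mid \xi(V)\subseteq N,\ \xi(N)=0,\ \psi(N)=0\}.
\end{equation}
The \emph{universal quiver Grassmannian} is $Y_\be=\{(z,N)\mid N\in\Gr_\be(z)\}$. We denote by $\pi_\be\colon Y_\be\to E$ the projection, which is proper, and we put
\[
r(\be)=\langle\be,\bd-\be\rangle-\bw\cdot(\bd-\be).
\]
The next two lemmas are well known, cf.~\cite{Sch92,CR08}.

\begin{lemma}\label{lem:crit}
For $0\le\be\le\bd$, the variety $Y_\be$ is smooth of dimension $\dim E+r(\be)$. A covector $\zeta$ vanishes on the image of $d\pi_\be$ at $(z,N)$ if and only if $\zeta\in E_N^\perp$ and $\mu(z,\zeta)=0$. If $\bw=0$, then the kernel and cokernel of $d\pi_\be$ at $(M,N)$ are $\Hom(N,M/N)$ and $\Ext^1(N,M/N)$.
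\end{lemma}

\begin{proof}
The variety $Y_\be$ is a vector bundle with fibres $E_N$ over a product of Grassmannians. This gives its dimension. The base is homogeneous under $\GL(V)$, so the image of $d\pi_\be$ is the sum of $E_N$ and the tangent space to the orbit of $z$. This gives the second statement. The last one follows from~\eqref{eq:ringel} with $A=N$ and $B=M/N$.
\end{proof}

\begin{lemma}\label{lem:general}
For $\bh\in\N^{Q_0}$, there is a dense open $\GL$-stable subset $\mathcal U_\bh$ of $\rep(Q,\bh)$ over which all the maps $\pi_\be$ are submersions and all the functions $\chi(\Gr_\be(-))$ are constant. For $H\in\mathcal U_\bh$, the variety $\Gr_\be(H)$ is empty or smooth of pure dimension $\langle\be,\bh-\be\rangle$, with tangent space $\Hom(N,H/N)$ at $N$.
\end{lemma}

\begin{proof}
Remove the critical values of the finitely many proper maps $\pi_\be$. What remains is dense and open by generic smoothness, and each $\pi_\be$ is a topological fibration over it. Now use Lemma~\ref{lem:crit}.
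\end{proof}

\begin{definition}[\cite{Dup11}]
Write $\gamma\in\Z^{Q_0}$ as $\bh-\bp$, where $\bh,\bp\in\N^{Q_0}$ have disjoint supports. The \emph{generic variable} $X_\gamma$ is $x^\bp X_H$, for any $H\in\mathcal U_\bh$.
\end{definition}

A rigid module has a dense orbit, so its cluster character is a generic variable.

\section{Smoothings via representation theory}\label{sec:rep}

In this section, we introduce the covectors which play the role of crossings, and we classify their Lagrangian families.

\subsection{Square-zero covectors}

Let $(z,\zeta)=(M,f,\xi,\psi)$ be a point of $T^*E=E\times E^*$. Let $I=I(z,\zeta)$ be the smallest submodule of $M$ containing the images of all $f_v$ and all $\xi_a$. Let $K=K(z,\zeta)$ be the largest submodule of $M$ killed by all $\xi_a$ and all $\psi_v$.

\begin{definition}
The pair $(z,\zeta)$ is \emph{square-zero} if $\mu(z,\zeta)=0$ and $I\subseteq K$. Its \emph{homology} is the module $H=K/I$. We denote by $L\subseteq T^*E$ the set of square-zero pairs.
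\end{definition}

By~\eqref{eq:perp} and Lemma~\ref{lem:crit}, for $N\in\Gr_\be(z)$ we have
\begin{equation}\label{eq:interval}
\zeta\circ d\pi_\be=0\text{ at }(z,N)\iff \mu(z,\zeta)=0\text{ and }I\subseteq N\subseteq K.
\end{equation}
Hence $L$ is the set of covectors which are critical for some $\pi_\be$. It is closed, because the $\pi_\be$ are proper.

\begin{remark}\label{rem:tau}
Let $\bw=0$. By~\eqref{eq:ringel} and the Auslander--Reiten formula, the solutions $\xi$ of $\mu(M,\xi)=0$ form the space $D\Ext^1(M,M)\cong\Hom(M,\tau M)$. Let $\varphi$ correspond to $\xi$. Since the formula is functorial, $K$ is the kernel of $\varphi$, and $I$ is the smallest submodule such that $\varphi$ lands in $\tau I\subseteq\tau M$. So $I\subseteq K$ means $\tau\varphi\circ\varphi=0$. This explains the terminology.
\end{remark}

\subsection{Families of square-zero covectors}

Let $\bd=\bi+\bh+\bj$ with $\bi,\bh,\bj\in\N^{Q_0}$. Let $L_{\bi,\bj}$ be the set of square-zero pairs with $\udim I=\bi$ and $\udim M/K=\bj$. These finitely many sets partition $L$. Define $\bp\in\Z^{Q_0}$ by
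\begin{equation}\label{eq:p}
p_v=w_v-\langle\bi,\epsilon_v\rangle-\langle\epsilon_v,\bj\rangle .
\end{equation}

\begin{prop}\label{prop:strata}
Suppose that $L_{\bi,\bj}$ is not empty. Then the following hold:
\begin{enumerate}
\item $\bp\ge0$;
\item $L_{\bi,\bj}$ is locally closed, smooth and irreducible, of dimension $\dim E-\bp\cdot\bh$;
\item on any non-empty open subset of $L_{\bi,\bj}$, the pairs of modules $(I,H)$ which occur include, up to isomorphism, a non-empty open subset of $\rep(Q,\bi)\times\rep(Q,\bh)$.
\end{enumerate}
\end{prop}

\begin{proof}
The spaces $I$ and $K$ are the image and the kernel of linear maps which depend polynomially on $(z,\zeta)$, formed using the finitely many paths of $Q$. So $L_{\bi,\bj}$ is locally closed, and sending a point to the flag $I\subseteq K\subseteq V$ is a $\GL(V)$-equivariant morphism to a product of flag varieties. The target is homogeneous, so this morphism is a locally trivial fibration. We describe its fibre.

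Fix a flag and a splitting $V=I\oplus H\oplus J$ with $K=I\oplus H$. A point of the fibre consists of module structures on $I,H,J$, of the off-diagonal blocks $H\to I$, $J\to I$, $J\to H$ of the maps $M_a$, and of maps
\[
f_v\colon W_v\to I_v,\qquad \xi_a\colon J_{t(a)}\to I_{s(a)},\qquad \psi_v\colon J_v\to W_v .
\]
For each vertex $v$, these data give maps
\begin{equation}\label{eq:complex}
J_v\xrightarrow{\ \alpha_v\ }U_v=W_v\oplus\bigoplus_{t(a)=v}I_{s(a)}\oplus\bigoplus_{s(a)=v}J_{t(a)}\xrightarrow{\ \beta_v\ }I_v ,
\end{equation}
where $\alpha_v=(\psi_v,\xi_a,J_a)$ and $\beta_v=(f_v,I_a,-\xi_a)$. Note that $\dim U_v=i_v+j_v+p_v$. The conditions for lying in the fibre are the following.
\begin{itemize}
\item The equation $\mu_v=0$ says that $\beta_v\alpha_v=0$.
\item The images of $f$ and $\xi$ generate $I$ if and only if all $\beta_v$ are surjective. Indeed, as $Q$ is acyclic, they fail to generate $I$ exactly when they vanish in some simple quotient $S_v$ of $I$.
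\item Dually, no non-zero submodule of $J$ is killed by $\xi$ and $\psi$ if and only if all $\alpha_v$ are injective.
\end{itemize}
This proves (1). None of the conditions involves the module $H$ or the off-diagonal blocks. So the fibre is $S\times\rep(Q,\bh)\times A$, where $A$ is the vector space of off-diagonal blocks and $S$ is the variety of data $(I,f,J,\xi,\psi)$ satisfying the three conditions.

Order the vertices so that $t(a)$ precedes $s(a)$ for every arrow $a$. We build a point of $S$ by first choosing any $(I,f)\in E_{\bi,\bw}$ and then choosing the maps $\alpha_v$ in this order. When we reach $v$, the map $\beta_v$ is already known, since each $\xi_a$ with $s(a)=v$ is a component of $\alpha_{t(a)}$. We impose the open condition that $\beta_v$ be surjective, and we choose an injection $\alpha_v\colon J_v\to\ker\beta_v$. Each step thus produces an open subset of a vector bundle of rank $j_v(j_v+p_v)$ over an open subset of the previous variety. Hence $S$ is smooth and irreducible, and its projection to $\rep(Q,\bi)$ is open. This proves (3), and also (2) except for the dimension.

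Put $b(\bd,\be)=\sum_ad_{s(a)}e_{t(a)}$. Using~\eqref{eq:p}, we get
\begin{align*}
\dim S&=b(\bi,\bi)+\bw\cdot\bi+b(\bj,\bj)+\bw\cdot\bj-\langle\bi,\bj\rangle,\\
\dim\big(\rep(Q,\bh)\times A\big)&=b(\bh,\bh)+b(\bh,\bi)+b(\bj,\bi)+b(\bj,\bh).
\end{align*}
The variety of flags has dimension $\bi\cdot\bh+\bi\cdot\bj+\bh\cdot\bj$, and $\dim E=b(\bd,\bd)+\bw\cdot\bd$. Adding up,
\[
\dim L_{\bi,\bj}=\dim E+\langle\bi,\bh\rangle+\langle\bh,\bj\rangle-\bw\cdot\bh=\dim E-\bp\cdot\bh.\qedhere
\]
\end{proof}

\subsection{Lagrangian families}

The symplectic form on $T^*E$ is
\[
\omega\big((\dot z,\eta),(\dot z',\eta')\big)=\eta(\dot z')-\eta'(\dot z).
\]
Let $\pi=\pi_\be$, and suppose that $q\in Y_\be$ is a critical point of the function $\zeta\circ\pi$. Denote its Hessian at $q$ by $B_\zeta$. We say that $(u,\eta)\in T_qY_\be\times E^*$ is \emph{infinitesimally critical} if
\[
\eta(d\pi\,u')+B_\zeta(u,u')=0\qquad\text{for all }u'\in T_qY_\be .
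\]
If $q(t)$ is a critical point of $\zeta(t)\circ\pi$ for all $t$, then differentiation shows that $(\dot q,\dot\zeta)$ is infinitesimally critical. Since $B_\zeta$ is symmetric, any two infinitesimally critical pairs satisfy
\begin{equation}\label{eq:isotropic}
\omega\big((d\pi\,u,\eta),(d\pi\,u',\eta')\big)=0 .
\end{equation}

\begin{prop}\label{prop:lagr}
The closed irreducible conic Lagrangian subvarieties of $T^*E$ contained in $L$ are the closures of the non-empty sets $L_{\bi,\bj}$ with $\bp\cdot\bh=0$. For each $\bi$ there is at most one of them.
\end{prop}

\begin{proof}
The set $L_{\bi,\bj}$ is stable under rescaling $\zeta$. By~\eqref{eq:interval}, the point $(z,I(z,\zeta))\in Y_\bi$ is critical for $\zeta\circ\pi_\bi$ at every point of $L_{\bi,\bj}$. So every tangent vector to $L_{\bi,\bj}$ comes from an infinitesimally critical pair, and $L_{\bi,\bj}$ is isotropic by~\eqref{eq:isotropic}. The first statement now follows from Proposition~\ref{prop:strata}.

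If $\bp\cdot\bh=0$, then $\bh$ and $\bp$ are the positive and negative parts of $\gamma=\bh-\bp$. Substituting $\bj=\bd-\bi-\bh$ in~\eqref{eq:p} gives
\begin{equation}\label{eq:gamma}
\gamma_v=\sum_{s(a)=v}\max(\gamma_{t(a)},0)-g_v(\bi).
\end{equation}
Starting at the sinks, this determines $\gamma$, and hence $\bj$, from $\bi$.
\end{proof}

\begin{definition}\label{def:Z}
For $\bi\in\N^{Q_0}$, let $\gamma(\bi)$ be the solution of~\eqref{eq:gamma}, let $\bh$ be its positive part, and put $\bj=\bd-\bi-\bh$. We call $\bi$ \emph{admissible} if $\bj\ge0$ and $L_{\bi,\bj}\ne\varnothing$. In this case, we write $\Lambda_\bi$ for the closure of $L_{\bi,\bj}$ and $H_\bi$ for any module in $\mathcal U_\bh$. The \emph{discriminant} $Z_\bi$ is the image of $\Lambda_\bi$ in $E$.
\end{definition}

The discriminant $Z_\bi$ is closed, irreducible and $\GL(V)$-stable, and $\Lambda_\bi$ is its conormal variety (see Appendix~\ref{sec:app}). In particular, different $\bi$ have different discriminants. If $\bw=0$, then $\bi=0$ is admissible, with $Z_0=E$ and $\gamma(0)=\bd$.

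\section{Smoothings via vanishing cycles}\label{sec:van}

In this section, we prove the state sum formula and derive its consequences. The facts we use about Euler obstructions and vanishing cycles are stated in Appendix~\ref{sec:app}.

\subsection{The state sum formula}

For admissible $\bi$, define the constructible function
\[
c_\bi=(-1)^{r(\bi)+\codim Z_\bi}\,\Eu_{Z_\bi}\colon E\to\Z .
\]

\begin{theorem}\label{thm:main}
Let $Q$ be an acyclic quiver. For every $z\in E_{\bd,\bw}$ we have
\[
X_z=\sum_{\bi\text{ admissible}}c_\bi(z)\;y^\bi X_{\gamma(\bi)} .
\]
In particular, taking $z=(M,0)$ expands the cluster character of an arbitrary object $M\oplus\Sigma P$ of $\mathcal C(Q)$ in generic variables.
\end{theorem}

The main step is the following local statement.

\begin{prop}\label{prop:MB}
Let $\bi$ be admissible, and let $(z,\zeta)\in L_{\bi,\bj}$ have homology $H\in\mathcal U_\bh$. Let $\theta$ be a holomorphic function near $z$ with $d\theta(z)=\zeta$, such that the graph of $d\theta$ is transverse to $L_{\bi,\bj}$ at $(z,\zeta)$. Then, for every $\be$, the critical points of $\theta\circ\pi_\be$ in $\pi_\be^{-1}(z)$ form a manifold $F\cong\Gr_{\be-\bi}(H)$, and $\theta\circ\pi_\be$ is Morse--Bott along $F$.
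\end{prop}

\begin{proof}
Write $\pi=\pi_\be$. By~\eqref{eq:interval}, the set $F$ consists of the points $q=(z,N)$ with $I\subseteq N\subseteq K$. So it is $\Gr_{\be-\bi}(H)$. By Lemma~\ref{lem:general} it is smooth, with
\[
T_qF=\Hom(N/I,K/N).
\]
Let $u\in T_qY_\be$ lie in the kernel of the Hessian of $\theta\circ\pi$. We have to show that $u\in T_qF$.

\emph{Step 1: every tangent vector to $L_{\bi,\bj}$ at $(z,\zeta)$ comes from an infinitesimally critical pair at $q$.} Take a holomorphic curve $(z(t),\zeta(t))$ in $L_{\bi,\bj}$ through $(z,\zeta)$. After trivialising the bundle $K(t)/I(t)$, its homology is a curve $H(t)$ in $\rep(Q,\bh)$ through $H$. The universal quiver Grassmannian is a submersion over $\mathcal U_\bh$, so $N/I$ extends to a holomorphic family of submodules of $H(t)$ for small $t$. Their preimages $N(t)$ satisfy $I(t)\subseteq N(t)\subseteq K(t)$. By~\eqref{eq:interval}, the point $(z(t),N(t))$ is critical for $\zeta(t)\circ\pi$. Now differentiate at $t=0$.

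\emph{Step 2: $d\pi\,u=0$ and $B_\zeta(u,-)=0$.} The Hessian of $\theta\circ\pi$ at $q$ is
\[
(u,u')\mapsto\theta''(d\pi\,u,d\pi\,u')+B_\zeta(u,u'),
\]
where $\theta''$ is the second derivative of $\theta$ at $z$. Put $\eta=\theta''(d\pi\,u,-)$. Then $(u,\eta)$ is infinitesimally critical. By Step~1 and~\eqref{eq:isotropic}, the vector $(d\pi\,u,\eta)$ is $\omega$-orthogonal to the tangent space of $L_{\bi,\bj}$. This space is Lagrangian, so the vector lies in it. The vector is also tangent to the graph of $d\theta$, so it is zero by transversality. Hence $d\pi\,u=0$ and $\eta=0$, and therefore $B_\zeta(u,-)=0$.

\emph{Step 3: $u\in T_qF$.} As $d\pi\,u=0$, the vector $u$ is a first order deformation of $N$ in $\Gr_\be(z)$. So it is given by a module map $\nu\colon N\to M/N$ which vanishes on the image of $f$. The equation $B_\zeta(u,-)=0$ says that the one-form $\zeta\circ d\pi$ on $Y_\be$ vanishes to first order along $u$. We restrict this form to the fibres of the vector bundle $Y_\be$, where it is $\zeta|_{E_N}$. It follows that the conditions~\eqref{eq:perp} remain true to first order as $N$ moves along $\nu$. That is,
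\[
\nu\xi=0,\qquad\xi\nu=0,\qquad\psi\nu=0 .
\]
The kernel of $\nu$ is now a submodule containing the images of $f$ and $\xi$, so it contains $I$. The preimage in $M$ of the image of $\nu$ is a submodule killed by $\xi$ and $\psi$, so it lies in $K$. Thus $\nu\in\Hom(N/I,K/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0\le\be\le\bd$, and consider the constructible function $\kappa(z)=\chi(\Gr_\be(z))$ on $E$. By Theorem~\ref{thm:app}(1), we can write
\[
\kappa=\sum_Zn_Z\,(-1)^{\dim Z}\Eu_Z .
\]
Let $Z\subseteq E$ be closed and irreducible. Choose a general point $(z,\zeta)$ of its conormal variety $T_Z^*E$, and a function $\theta$ with $d\theta(z)=\zeta$ whose differential has graph transverse to $T_Z^*E$ at this point. By Theorem~\ref{thm:app}(2) and (3),
\begin{equation}\label{eq:nZ}
n_Z=\int_{\pi_\be^{-1}(z)}\Phi_{\theta\circ\pi_\be}(1)\,d\chi .
\end{equation}

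Suppose that $T_Z^*E$ is not contained in $L$. Since $L$ is closed, we may assume $(z,\zeta)\notin L$. Then $\theta\circ\pi_\be$ has no critical point over $z$, and $n_Z=0$.

Otherwise $Z=Z_\bi$ for a unique admissible $\bi$, by Proposition~\ref{prop:lagr}. By Proposition~\ref{prop:strata}(3), we may assume that $(z,\zeta)$ lies in $L_{\bi,\bj}$ and has homology in $\mathcal U_\bh$. Put $\be'=\be-\bi$. By Proposition~\ref{prop:MB} and~\eqref{eq:MB}, the integrand in~\eqref{eq:nZ} is zero outside $F\cong\Gr_{\be'}(H_\bi)$ and equals $(-1)^{\dim Y_\be-\dim F}$ on $F$.

We compute this sign when $F$ is not empty. Then $0\le\be'\le\bh$, so $\bp\cdot\be'=0$. By~\eqref{eq:p}, this means $\bw\cdot\be'-\langle\bi,\be'\rangle=\langle\be',\bj\rangle$. Therefore
\begin{align*}
\dim Y_\be-\dim F&=\dim E+r(\be)-\langle\be',\bh-\be'\rangle\\
&=\dim E+r(\bi)-\langle\bi,\be'\rangle+\langle\be',\bj\rangle+\bw\cdot\be'\\
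&=\dim E+r(\bi)+2\langle\be',\bj\rangle .
\end{align*}
The parity does not depend on $\be$. We obtain $n_{Z_\bi}=(-1)^{\dim E+r(\bi)}\chi(\Gr_{\be-\bi}(H_\bi))$, that is,
\begin{equation}\label{eq:coeff}
\chi\big(\Gr_\be(z)\big)=\sum_{\bi\text{ admissible}}c_\bi(z)\,\chi\big(\Gr_{\be-\bi}(H_\bi)\big)\qquad\text{for all }z\in E .
\end{equation}
Finally,~\eqref{eq:p} gives
\[
g_v(\bi+\be')=p_v-\langle\be',\epsilon_v\rangle-\langle\epsilon_v,\bh-\be'\rangle .
\]
So multiplying~\eqref{eq:coeff} by $y^\be x^{g(\be)}$ and summing over $\be$ yields
\[
X_z=\sum_\bi c_\bi(z)\,y^\bi x^\bp X_{H_\bi}=\sum_\bi c_\bi(z)\,y^\bi X_{\gamma(\bi)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:triangular}
For admissible $\be$ and $\bi$, the number $\chi(\Gr_{\be-\bi}(H_\bi))$ is $1$ if $\be=\bi$, and it is $0$ unless $\bi\le\be$. So the system~\eqref{eq:coeff} is unitriangular and determines the $c_\bi$. In particular, the functions $\chi(\Gr_\be(-))$ span exactly the group of constructible functions on $E$ whose characteristic cycle is supported in $L$.
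\end{remark}

\begin{remark}\label{rem:T}
Set $y_v=1$, and let $T$ be any cluster-tilting object of $\mathcal C(Q)$. It is reachable by mutations~\cite{BMRRT06}, and the resulting change of variables carries the cluster character of any object, rigid or not, to its cluster character $X^T$ with respect to $T$~\cite{Pla11,Pla13}. So the expansion of Theorem~\ref{thm:main} holds for $X^T$ too, with the same coefficients.
\end{remark}

\subsection{Products of generic variables}

Since cluster characters are multiplicative, we obtain the multiplication table of the generic basis.

\begin{cor}\label{cor:product}
Let $\gamma'=\bh'-\bp'$ and $\gamma''=\bh''-\bp''$ be decomposed into their positive and negative parts, and take $H'\in\mathcal U_{\bh'}$ and $H''\in\mathcal U_{\bh''}$. Then
\[
X_{\gamma'}X_{\gamma''}=\sum_{\bi}(-1)^{r(\bi)+\codim Z_\bi}\,\Eu_{Z_\bi}(H'\oplus H'',0)\;y^\bi X_{\gamma(\bi)},
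\]
where $\bi$ runs over the admissible vectors for $\bd=\bh'+\bh''$ and $\bw=\bp'+\bp''$.
\end{cor}

\begin{proof}
The left hand side is $X_z$ for $z=(H'\oplus H'',0)$.
\end{proof}

\begin{remark}
The theorem also gives a short proof of the result of~\cite{GLS12} that, for $y_v=1$, the generic variables form a $\Z$-basis of the cluster algebra. Let $\bw\cdot\bd=0$ and $z=0$. Then $X_z=\prod_vx_v^{w_v}X_{S_v}^{d_v}$ is a standard monomial, and the standard monomials form a $\Z$-basis by~\cite{BFZ05}. The term $\bi=0$ in Theorem~\ref{thm:main} is $X_{\bd-\bw}$, and all other terms have $\bh<\bd$. So the transition matrix is unitriangular.
\end{remark}

\subsection{Skein relations and growth}

Let $\bw=0$ from now on. The formula has only two terms at a general point of a discriminant of codimension one.

\begin{cor}\label{cor:PL}
If $Z_\bi$ is a hypersurface and $M$ is a general point of it, then
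\[
X_M=X_\bd-(-1)^{\langle\bi,\bd-\bi\rangle}\,y^\bi X_{\gamma(\bi)} .
\]
\end{cor}

\begin{proof}
The module $M$ is a smooth point of $Z_\bi$, and the only other discriminant containing it is $Z_0=E$.
\end{proof}

For a module with one self-extension, the statement can be made without any reference to discriminants, and the sign is always positive. We call a submodule $N\subseteq M$ \emph{singular} if $\Ext^1(N,M/N)\ne0$.

\begin{theorem}\label{thm:skein}
Let $Q$ be an acyclic quiver, and let $M$ be a module of dimension vector $\bd$ with $\dim\Ext^1(M,M)=1$.
\begin{enumerate}
\item If $M$ has no singular submodule, then $X_M=X_\bd$.
\item Otherwise, the singular submodules form an interval $I\subseteq N\subseteq K$, the module $K/I$ is rigid, and
\[
X_M=X_\bd+y^{\udim I}\,x^\bp X_{K/I},
\]
where $p_v=-\langle\udim I,\epsilon_v\rangle-\langle\epsilon_v,\udim M/K\rangle\ge0$.
\end{enumerate}
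\end{theorem}

\begin{proof}
The orbit $\mathcal O$ of $M$ has codimension one, and the solutions of $\mu(M,-)=0$ form a line $\C\xi$. Put $I=I(M,\xi)$ and $K=K(M,\xi)$. By Lemma~\ref{lem:crit} and~\eqref{eq:interval}, a submodule $N$ is singular if and only if $I\subseteq N\subseteq K$, and in that case $\dim\Ext^1(N,M/N)=1$.

A discriminant containing $M$ contains $\mathcal O$, so it is either $E$ or $\overline{\mathcal O}$. If $M$ has no singular submodule, then $(M,\xi)\notin L$. So $\overline{\mathcal O}$ is not a discriminant, and Theorem~\ref{thm:main} gives (1).

Suppose now that $I\subseteq K$, and put $\bi=\udim I$ and $\bj=\udim M/K$. Let $\Omega$ be the conormal bundle of $\mathcal O$ with its zero section removed. It has dimension $\dim E$ and is contained in $L_{\bi,\bj}$. So $\bi$ is admissible, $Z_\bi=\overline{\mathcal O}$, and $\Omega$ is open in $L_{\bi,\bj}$. The isomorphism classes of $I$ and $K/I$ are constant on $\Omega$. By Proposition~\ref{prop:strata}(3), both modules have open orbits, so they are rigid. As $M$ is a smooth point of $Z_\bi$, Theorem~\ref{thm:main} gives
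\[
X_M=X_\bd-(-1)^{\langle\bi,\bd-\bi\rangle}\,y^\bi x^\bp X_{K/I}.
\]

It remains to show that $\langle\bi,\bd-\bi\rangle=-1$, that is, $\Hom(I,M/I)=0$. Let $\sigma\colon I\to M$ be a module map. The covector $\sigma\xi=(\sigma_{s(a)}\xi_a)_a$ satisfies $\mu(M,\sigma\xi)=\sigma\mu(M,\xi)=0$. So $\sigma\xi=c\,\xi$ for some $c\in\C$. The images of the $\xi_a$ generate $I$, hence $\sigma$ is $c$ times the inclusion. Thus the first map in the exact sequence
\[
\Hom(I,M)\to\Hom(I,M/I)\to\Ext^1(I,I)
\]
is zero. The last term vanishes, since $I$ is rigid.
\end{proof}

If $M=A\oplus B$, where $A$ and $B$ are rigid with $\dim\Ext^1(A,B)=1$ and $\Ext^1(B,A)=0$, then (2) is the Caldero--Keller relation~\cite{CK06}. The identity~\eqref{eq:intro-growth} is a case in which $M$ is indecomposable, as we now check.

Let $Q$ be affine, with minimal imaginary root $\delta$. Consider a tube of rank $n\ge2$ with quasi-simple modules $R_1,\dots,R_n$, where $\tau R_{k+1}=R_k$ and indices are taken modulo $n$. Write $R_k[l]$ for the module with quasi-socle $R_k$ and quasi-length $l$, and $M_\lambda$ for a quasi-simple module in a homogeneous tube.

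\begin{cor}[cf.~{\cite{Dup08,DXX13}, \cite[Proposition 4.1]{BFPTY26}}]\label{cor:growth}
We have
\[
X_{M_\lambda}=X_\delta\qquad\text{and}\qquad X_{R_1[n]}=X_\delta+y^{\udim R_1}X_{R_2[n-2]} .
\]
\end{cor}

\begin{proof}
Both modules are bricks of dimension vector $\delta$, so Theorem~\ref{thm:skein} applies. We use the following standard facts~\cite{SS07}. Proper submodules of a quasi-simple module are preprojective, and its proper quotients are preinjective. Moreover, a submodule $N$ of a regular module $M$ is not singular if $N$ is preprojective or $M/N$ is preinjective. This settles the case of $M_\lambda$.

Let $M=R_1[n]$. We have $\Ext^1(N,M/N)\cong D\Hom(M/N,\tau N)$. The submodule $R_1$ is singular, because $M/R_1$ maps onto $R_n=\tau R_1$. The submodule $R_1[n-1]$ is singular, because $M/R_1[n-1]=R_n$ embeds in $\tau R_1[n-1]=R_n[n-1]$. By the facts above, no proper submodule of $R_1$ is singular, and neither is any submodule properly containing $R_1[n-1]$. So $I=R_1$, $K=R_1[n-1]$ and $K/I=R_2[n-2]$. Finally $\bp=0$, because $M/K=\tau I$.
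\end{proof}

After specialising all variables to $1$, the difference $X_{R_1[n]}-X_{R_2[n-2]}$ is the principal growth coefficient of the frieze pattern of the tube. So the tubes all have the same growth because each is a degeneration of the same generic module, with one self-crossing.

\subsection{Semicanonical bases and characteristic cycles}

We keep $\bw=0$. Lusztig's nilpotent variety $\mathcal N\subseteq T^*E$ consists of the nilpotent pairs $(M,\xi)$ with $\mu(M,\xi)=0$. It has pure dimension $\dim E$~\cite[Theorem 12.3]{Lus91}.

A \emph{type} is a sequence $(v_1,n_1),\dots,(v_l,n_l)$ with $\sum_k n_k\epsilon_{v_k}=\bd$. It defines a function on $\mathcal N$, whose value at $(M,\xi)$ is the Euler characteristic of the variety of flags of graded subspaces of $V$ which are stable under $M$ and $\xi$ and have successive quotients of dimensions $n_k\epsilon_{v_k}$. Let $\mathcal M_\bd$ be the rational span of these functions. It is a weight space of the enveloping algebra of the positive part of the Kac--Moody algebra of $Q$. By~\cite{Lus00}, it has a basis $(f_\Lambda)$ indexed by the irreducible components of $\mathcal N$, such that $f_\Lambda$ is generically $1$ on $\Lambda$ and generically $0$ on the other components. This is the \emph{semicanonical basis}.

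The canonical basis is given by Lusztig's simple perverse sheaves on $E$. To compare the two bases, one restricts $f_\Lambda$ to the zero section $E\subseteq\mathcal N$, and one sends a sheaf $\mathcal P$ to its stalk Euler characteristic $\chi(\mathcal P)$; see~\cite{Hen22}.

\begin{theorem}\label{thm:semi}
Let $Q$ be an acyclic quiver. For every admissible $\bi$, the variety $\Lambda_\bi$ is a component of $\mathcal N$, and
\[
f_{\Lambda_\bi}\big|_E=(-1)^{\langle\bi,\bd-\bi\rangle+\codim Z_\bi}\,\Eu_{Z_\bi} .
\]
Let $\mathcal P$ be a perverse sheaf on $E$ with singular support in $L$, for instance a simple perverse sheaf which occurs, up to shift, as a summand of some $R\pi_{\be*}\C$. If its characteristic cycle is $\sum_\bi m_\bi[\Lambda_\bi]$, then
\[
\chi(\mathcal P)=(-1)^{\dim E}\sum_\bi(-1)^{\langle\bi,\bd-\bi\rangle}\,m_\bi\;f_{\Lambda_\bi}\big|_E .
\]
\end{theorem}

\begin{proof}
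Order the vertices $v_1,\dots,v_m$ so that $t(a)$ precedes $s(a)$ for every arrow. Let $F_\be\in\mathcal M_\bd$ be the function of type
\[
(v_1,e_{v_1}),\dots,(v_m,e_{v_m}),\ (v_1,d_{v_1}-e_{v_1}),\dots,(v_m,d_{v_m}-e_{v_m}).
\]
A flag of this type is determined by its middle term $N$. By the choice of the order, the flag is stable under $M$ and $\xi$ if and only if $N$ is a submodule of $M$, $\xi(N)=0$ and $\xi(V)\subseteq N$. This means that $N$ is a submodule with $I\subseteq N\subseteq K$.

In particular, every point of $L$ has a stable flag, so $L\subseteq\mathcal N$. By Proposition~\ref{prop:strata} and the dimension of $\mathcal N$, the components of $\mathcal N$ contained in $L$ are exactly the $\Lambda_\bi$. The function $F_\be$ vanishes outside the closed set $L$, and its generic value on $\Lambda_\bi$ is $\chi(\Gr_{\be-\bi}(H_\bi))$. Hence
\[
F_\be=\sum_\bi\chi\big(\Gr_{\be-\bi}(H_\bi)\big)f_{\Lambda_\bi}.
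\]
Since $F_\be(M,0)=\chi(\Gr_\be(M))$, the functions $f_{\Lambda_\bi}|_E$ solve the system~\eqref{eq:coeff}. By Remark~\ref{rem:triangular}, they are equal to the $c_\bi$.

The second statement now follows from $\chi(\mathcal P)=\sum_\bi m_\bi(-1)^{\dim Z_\bi}\Eu_{Z_\bi}$. The summands of $R\pi_{\be*}\C$ have singular support in $L$ by~\eqref{eq:interval} and Theorem~\ref{thm:app}(4).
\end{proof}

So the semicanonical basis elements occurring in $\mathcal P$ are exactly those indexed by the components of its singular support, as predicted in~\cite[\S1.5]{GLS05}. In type $A_2$ we have $L=\mathcal N$, and we recover the theorem of Deng and Xu~\cite{DX20}.

\section{Examples}

We now work out the formula in finite, affine and wild type. In each case it can also be read backwards, as a computation of Euler obstructions.

\begin{example}
Let $Q$ have one vertex and no arrows, and let $d\le w$. Then $E$ is the space of $d\times w$ matrices $f$. The admissible values are $i=0,\dots,d$, and $Z_i$ is the variety of matrices of rank at most $i$. We have $r(i)=-(d-i)(w-i)=-\codim Z_i$, so all signs are positive, and $X_{\gamma(i)}=x^{w-d}$. If $f$ has rank $k$, then $X_f=x^{w-d}y^k(1+y)^{d-k}$. So Theorem~\ref{thm:main} says that
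\[
\Eu_{Z_i}(f)=\binom{d-k}{i-k},
\]
in agreement with~\cite{GGR19}. For $d=w=1$ and $f=0$, this is the exchange relation $xx'=1+y$.
\end{example}

\begin{example}
Let $Q$ be the Kronecker quiver $1\rightrightarrows2$, and let $\bd=k\delta$ with $\delta=(1,1)$. For $2m\le k$ and $\bi=m\delta$, we have $r(\bi)=0$ and $X_{\gamma(\bi)}=X_\delta^{k-2m}$. A general $I$ is a sum of $m$ non-isomorphic modules $M_\lambda$, and $\varphi$ identifies $M/K$ with $\tau I\cong I$. So $Z_\bi$ is the closure of the set of modules
\[
M_{\lambda_1}[2]\oplus\dots\oplus M_{\lambda_m}[2]\oplus M_{\lambda_{m+1}}\oplus\dots\oplus M_{\lambda_{k-m}},
\]
and it has codimension $m$. On the other hand, $X_{M_\lambda[k]}$ is a Chebyshev polynomial of the second kind:
\[
X_{M_\lambda[k]}=\sum_m(-1)^m\binom{k-m}{m}\,y^{m\delta}X_\delta^{k-2m}.
\]
Hence $\Eu_{Z_{m\delta}}(M_\lambda[k])=\binom{k-m}{m}$. For $k=3$ and $m=1$, this is the multiplicity $2$ of the cusp of the discriminant of a cubic polynomial. The alternating signs of the Chebyshev polynomials which control the higher growth coefficients in~\cite[Theorem 4.5]{BFPTY26} are thus the signs $(-1)^{\codim Z_\bi}$.
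\end{example}

\begin{example}
Let $Q$ be the wild quiver with three arrows from $1$ to $2$, and let $\bd=(3,3)$. A module is a $3\times3\times3$ tensor. For $\bi=(1,2)$, we have $r(\bi)=1$ and $\gamma(\bi)=0$.

The hyperdeterminant~\cite{GKZ94} vanishes at $M$ if there are non-zero $v\in V_1$, $u\in V_2^*$ and $\lambda\in\C^3$ such that
\[
u(M_av)=0\ \text{ for all }a,\qquad \sum_a\lambda_aM_av=0,\qquad \sum_a\lambda_a\,uM_a=0 .
\]
The covectors $\xi_a=\lambda_a\,v\otimes u$ form the conormal variety of this hypersurface. They are square-zero, and in general $I=K=\C v\oplus\ker u$. So $Z_{(1,2)}$ is the hyperdeterminantal hypersurface. For a general point $M$ of it, Corollary~\ref{cor:PL} gives
\[
X_M=X_{(3,3)}+y_1y_2^2 .
\]
This is a wild analogue of~\eqref{eq:intro-growth}. Geometrically, the curve $\Gr_{(1,2)}$ of genus one acquires a node.

Now take $\be=(1,2)$ in~\eqref{eq:coeff}. The term $\bi=0$ is the Euler characteristic of a curve of genus one, which is zero. The vectors $(0,1)$ and $(0,2)$ are not admissible, since $I$ is generated at the vertex $1$. The vectors $(1,0)$ and $(1,1)$ have $\bh=0$ and do not contribute. So for every tensor $M$,
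\[
\Eu_{Z_{(1,2)}}(M)=\chi\big(\Gr_{(1,2)}(M)\big).
\]
For instance, the Euler obstruction of the hyperdeterminant at the origin is $9$.
\end{example}

\appendix

\section{Background from microlocal geometry}\label{sec:app}

We collect the results on constructible functions used above. General references are~\cite[Chapters VIII and IX]{KS90} and~\cite[Chapter 4]{Dim04}.

Let $E$ be a complex vector space and $Z\subseteq E$ a closed irreducible subvariety. The \emph{conormal variety} $T_Z^*E$ is the closure of the conormal bundle of the smooth locus of $Z$. Every closed irreducible conic Lagrangian subvariety of $T^*E$ is the conormal variety of its image in $E$.

The \emph{local Euler obstruction} $\Eu_Z\colon E\to\Z$ is the constructible function defined by MacPherson~\cite{Mac74} using the Nash blow-up of $Z$. It vanishes outside $Z$, equals $1$ at the smooth points of $Z$, and depends only on the analytic germ of $Z$ at the point. For a curve it is the multiplicity.

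Let $\kappa$ be a constructible function on a complex manifold, and let $\theta$ be holomorphic near a point $z$. Put
\[
\Phi_\theta(\kappa)(z)=\kappa(z)-\int_{B\cap\{\theta=\theta(z)+t\}}\kappa\,d\chi ,
\]
where $B$ is a small closed ball around $z$, and $t\ne0$ is much smaller than its radius. Up to sign, this is the Euler characteristic of the vanishing cycles.

\begin{theorem}\label{thm:app}
Let $\kappa\colon E\to\Z$ be a constructible function.
\begin{enumerate}
\item \textup{(\cite{Mac74})} There is a unique finite expansion
\[
\kappa=\sum_Zn_Z(-1)^{\dim Z}\Eu_Z,\qquad n_Z\in\Z .
\]
The cycle $\sum_Zn_Z[T_Z^*E]$ is called the \emph{characteristic cycle} of $\kappa$.
\item \textup{(\cite[Chapter IX]{KS90}, \cite{Sch04})} Let $Z$ be any closed irreducible subvariety, and let $(z,\zeta)$ be a general point of $T_Z^*E$. If $d\theta(z)=\zeta$ and the graph of $d\theta$ is transverse to $T_Z^*E$ at $(z,\zeta)$, then $n_Z=\Phi_\theta(\kappa)(z)$.
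\item \textup{(\cite[\S4.2]{Dim04})} If $\pi\colon Y\to E$ is proper and $\kappa(z)=\chi(\pi^{-1}(z))$, then
\[
\Phi_\theta(\kappa)(z)=\int_{\pi^{-1}(z)}\Phi_{\theta\circ\pi}(1)\,d\chi .
\]
\item \textup{(\cite[Chapters V, IX and X]{KS90})} For a perverse sheaf $\mathcal P$, the characteristic cycle of $\chi(\mathcal P)$ is effective, and its support is the singular support of $\mathcal P$. If $\pi\colon Y\to E$ is proper and $Y$ is smooth, then every point $(z,\zeta)$ of the singular support of $R\pi_*\C$ satisfies $\zeta\circ d\pi=0$ at some point of $\pi^{-1}(z)$.
\end{enumerate}
\end{theorem}

A function $\theta$ as in (2) always exists: one can take a polynomial of degree two with linear part $\zeta$ at $z$ and general quadratic part.

Finally, let $\theta$ be holomorphic on a manifold $Y$. Then $\Phi_\theta(1)$ vanishes at the points which are not critical. The function $\theta$ is \emph{Morse--Bott} along a submanifold $F$ of critical points if the kernel of its Hessian at every $q\in F$ is $T_qF$. In that case $\theta-\theta(q)$ is, in suitable local coordinates, a sum of $k=\dim Y-\dim F$ squares. The Milnor fibre has the homotopy type of a sphere of dimension $k-1$, and it is empty if $k=0$. Hence
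\begin{equation}\label{eq:MB}
\Phi_\theta(1)(q)=(-1)^{\dim Y-\dim F}\qquad\text{for }q\in F .
\end{equation}

\end{document}
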